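\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{On rectifiable measures in Carnot groups:\\ a short proof of the Marstrand--Mattila rectifiability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

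\begin{document}
\maketitle

\paragraph*{Abstract}
Consider a Radon measure on a Carnot group with positive lower and finite upper $h$-density, whose tangent measures are Haar measures of $h$-dimensional homogeneous subgroups with a normal complement. Antonelli and Merlo proved that the tangent subgroup is then unique almost everywhere, and that countably many Lipschitz images of compact subsets of such subgroups carry the measure.

We give a short, self-contained proof. The weak-type maximal inequality and a single blow-up argument, used twice, produce a Lipschitz graph of positive measure. Uniqueness of the tangent follows by differentiating Lipschitz functions of one real variable. The proof needs a normal complement for only one of the tangents at almost every point.

\section{Introduction}

A Radon measure on $\R^n$ is \emph{$k$-rectifiable} when it vanishes on $\HH^k$-null sets and countably many Lipschitz images of $\R^k$ carry all its mass. Such a measure blows up to a single plane at almost every point. Marstrand \cite{Mar61} and Mattila \cite{Mat75} found a converse in which the plane may turn from one scale to the next. We recall it in the language of Preiss \cite{Preiss}; see also \cite[Chapter 16]{Mat95} and \cite[Chapter 5]{DL}.

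\begin{proposition}
Let $\phi$ be a Radon measure on $\R^n$. Suppose that at $\phi$-almost every point the lower and upper $k$-densities are positive and finite, and each tangent measure is a multiple of $\HH^k$ restricted to a $k$-plane. Then $\phi$ is $k$-rectifiable.
\end{proposition}

In a Carnot group the role of planes is played by homogeneous subgroups, and Merlo \cite{Merlo} turned the infinitesimal conditions above into definitions. From now on $\G$ is a Carnot group with an arbitrary left-invariant homogeneous distance $d$, and $h$ is a positive integer. A measure on $\G$ is \emph{flat} if it is a Haar measure of a homogeneous subgroup of Hausdorff dimension $h$. The remaining notation is explained in Section \ref{sec:prel}.

\begin{definition}[$\mathscr P$-rectifiable measures]
A Radon measure $\phi$ on $\G$ is \emph{$\mathscr P_h^*$-rectifiable} if, for $\phi$-almost every $x$,
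\begin{itemize}
\item[(i)] $0<\Theta^h_*(\phi,x)\le\Theta^{h,*}(\phi,x)<\infty$;
\item[(ii)] every element of $\Tan_h(\phi,x)$ is flat.
\end{itemize}
It is \emph{$\mathscr P_h$-rectifiable} if in addition, for $\phi$-almost every $x$, all elements of $\Tan_h(\phi,x)$ have the same support.
\end{definition}

Allowing the zero measure in (ii) would change nothing, because (i) excludes it.

\subsection{Results}

We give a new proof of the main theorem of Antonelli and Merlo \cite[Theorem 1.2]{AM}.

\begin{theorem}[Co-normal Marstrand--Mattila rectifiability criterion]\label{thm:intro}
Let $\phi$ be a $\mathscr P_h^*$-rectifiable measure on $\G$. Suppose that, at $\phi$-almost every point, the support of each tangent measure has a normal complement. Then $\phi$ is $\mathscr P_h$-rectifiable, and there are countably many homogeneous subgroups $\W_i$ of Hausdorff dimension $h$, compact sets $A_i\subseteq\W_i$ and Lipschitz maps $\Phi_i:A_i\to\G$ with
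\[
\phi\Big(\G\setminus\bigcup_i\Phi_i(A_i)\Big)=0.
\]
\end{theorem}

In \cite{AM} this is the key step towards the one-dimensional Preiss theorem in the first Heisenberg group. The proof given there, which is the only one we know of, adapts the quantitative scheme of \cite[Section 5]{Preiss}. It first shows that the stratification of the tangents at a point is constant and depends measurably on the point. It then obtains uniform control of their complements, localizes near a point of almost minimal density, and runs a stopping-time construction and several covering arguments. Uniqueness of the tangent is finally derived from Pansu's differentiability theorem and the area formula.

None of these steps is needed here. There are three reasons.
\begin{itemize}
\item We make flatness uniform on a compact set $E$ \emph{before} choosing a projection. We then use one projection $P$, attached to one tangent at one point. All other tangents are compared with $P$ by a dimension count, so their stratifications and complements play no role.
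\item We project the measure after giving a large weight to the complement of $E$, and we keep the fibres of $P$ on which the maximal function is bounded. Along these fibres every blow-up of $E$ is a whole subgroup on which $P$ is bijective. Surjectivity shows that the fibres meet $E$, and injectivity shows that they meet it in a Lipschitz graph.
\item The derivatives of the first-layer component of the graph along horizontal lines belong to every tangent subgroup. They are enough to determine it.
\end{itemize}
Apart from the basic structure of Carnot groups, we use only textbook measure theory. No result proved in \cite{AM} is used, nor is the Euclidean criterion.

Several ingredients have a history. Examining a point where the set touches an empty cylinder, and observing that a steep plane puts too much mass in a thin cylinder, are the geometric core of the classical proofs \cite{Mar61,Mat75,Preiss} and of \cite{AM}. So is the use of a homomorphic projection in \cite{AM}. Selecting Lipschitz graphs through the maximal function of a projected measure is familiar from quantitative rectifiability; see for instance \cite{DS,MO}. The recognition of Haar measures by their invariance in Lemma \ref{lem:closed} is in the spirit of \cite{Mat05}. Recovering a tangent from horizontal derivatives goes back to Pansu \cite{Pansu}; see also \cite[Section 4]{DK}. Our contribution is the arrangement that reduces the construction of the graph to one compactness argument, together with the shortcut to uniqueness.

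Criteria of Marstrand--Mattila type are also known for codimension-one measures in Carnot groups \cite{Merlo}, in the parabolic space \cite{MMP}, and in metric spaces with bi-Lipschitz Euclidean tangents \cite{Bate}. They do not contain Theorem \ref{thm:intro}. Pigati \cite{Pigati} recently simplified the proof of Preiss's theorem in $\R^n$, and his Section 2 also uses a rescaling at a nearest point of a projected support. His paper includes an argument for the Euclidean rectifiability step as well. We have not compared that argument with ours, and we claim no priority in the Euclidean case.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

For the facts in this subsection see \cite[Chapter 1]{FS} and \cite{LD}. Through the exponential map we identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_\kappa$, which is generated by $V_1$. The identity element is $0$, and the dilation $\delta_r$ is the automorphism that multiplies $V_i$ by $r^i$. We put $\|x\|:=d(0,x)$ and write $B(x,r)$ and $U(x,r)$ for closed and open balls. The distance $d$ induces the usual topology, and closed balls are compact.

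A \emph{homogeneous subgroup} is a closed subgroup invariant under dilations. Equivalently, it is a subalgebra $\V$ with $\V=\bigoplus_i(\V\cap V_i)$. Its Hausdorff dimension is
\begin{equation}\label{eq:dim}
\dim_H\V=\sum_i i\,\dim(\V\cap V_i).
\end{equation}
In particular, nested homogeneous subgroups of equal Hausdorff dimension coincide. If $k=\dim_H\V$, the Haar measures of $\V$ are the positive multiples of the Hausdorff measure $\HH^k\llcorner\V$, or equivalently of the spherical Hausdorff measure. They are invariant under both left and right translations of $\V$, and they scale by $r^k$ under $\delta_r$.

\subsection{Densities and tangents of Radon measures}

For a Radon measure $\phi$, a set $E\subseteq\G$, a point $x\in\G$ and $r>0$, define the rescalings
\[
\phi_{x,r}(S):=r^{-h}\phi(x\cdot\delta_rS),\qquad E_{x,r}:=\delta_{1/r}(x^{-1}E).
\]
The densities $\Theta^h_*(\phi,x)$ and $\Theta^{h,*}(\phi,x)$ are the lower and upper limits of $r^{-h}\phi(B(x,r))$ as $r\to0$. The set $\Tan_h(\phi,x)$ consists of the weak limits of the sequences $\phi_{x,r_j}$ with $r_j\to0$.

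Weak convergence is understood in duality with $C_c(\G)$, and it is metrizable on the set of Radon measures. A sequence that is bounded on each ball has a convergent subsequence. If $\nu_j\wto\nu$, then $\nu(O)\le\liminf\nu_j(O)$ for open $O$, and $\nu(K)\ge\limsup\nu_j(K)$ for compact $K$. If moreover $y_j\to y$, then $(\nu_j)_{y_j,r}\wto\nu_{y,r}$ for each $r>0$.

We shall work on compact sets $E$ such that, for some $\vartheta\ge1$,
\begin{equation}\label{eq:reg}
\vartheta^{-1}r^h\le\phi(B(x,r))\le\vartheta r^h\qquad\text{for all }x\in E\text{ and }0<r<1/\vartheta.
\end{equation}
For such sets the standard density theorems \cite[2.10.19]{Fed} give the following.

\begin{proposition}\label{prop:dens}
Let $E$ be compact and satisfy \eqref{eq:reg}. A subset of $E$ is $\phi$-null if and only if it is $\HH^h$-null. Moreover, for $\phi$-almost every $z\in E$ we have $\phi(B(z,r)\setminus E)=o(r^h)$ as $r\to0$.
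\end{proposition}

The next lemma passes from convergence of measures to convergence of sets.

\begin{lemma}\label{lem:sets}
Let $\nu_j\wto\nu$ and let $F_j\subseteq\G$ be closed sets.
\begin{itemize}
\item[(i)] If $O$ is open and $\nu_j(O\setminus F_j)\to0$, then $\dist(y,F_j)\to0$ for every $y\in O\cap\supp\nu$.
\item[(ii)] Suppose that $\nu_j=\phi_{x_j,r_j}$ and $F_j\subseteq E_{x_j,r_j}$, where $r_j\to0$ and $E$ satisfies \eqref{eq:reg}. Then every cluster point of a sequence $y_j\in F_j$ lies in $\supp\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $U(y,\rho)\subseteq O$, then $\liminf\nu_j(U(y,\rho)\cap F_j)\ge\nu(U(y,\rho))>0$.

(ii) If $y_j\to y$ along a subsequence, then along it $\nu(B(y,2\rho))\ge\limsup\nu_j(B(y_j,\rho))\ge\vartheta^{-1}\rho^h$ for every $\rho>0$.
\end{proof}

\subsection{The co-normal Grassmannian and its projections}

Let $\Gr(h)$ be the family of homogeneous subgroups of Hausdorff dimension $h$. A \emph{normal complement} of $\W\in\Gr(h)$ is a normal homogeneous subgroup $\LL$ with $\G=\W\cdot\LL$ and $\W\cap\LL=\{0\}$. We write $\W\in\Gr_\unlhd(h)$ if one exists.

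Fix such $\W$ and $\LL$, and define the \emph{projection} $P:\G\to\W$ by $P(w\cdot l):=w$ for $w\in\W$ and $l\in\LL$. It is the quotient map $\G\to\G/\LL\cong\W$, so it is a homomorphism of Lie groups and, in our coordinates, of Lie algebras. It commutes with dilations and therefore preserves the layers. With $\Lambda:=\max_{\|x\|\le1}\|Px\|$ we have
\[
d(Px,Py)=\|P(x^{-1}y)\|\le\Lambda\,d(x,y).
\]
Since $V_1$ generates $\G$, the space $P(V_1)=\W\cap V_1$ generates the Lie algebra $\W$. Finally, \eqref{eq:dim} and the rank--nullity theorem in each layer give
\begin{equation}\label{eq:rank}
\dim_H\V=\dim_HP(\V)+\dim_H(\V\cap\LL)\qquad\text{for every homogeneous subgroup }\V.
\end{equation}

\begin{lemma}\label{lem:cyl}
Let $\nu$ be a flat measure with support $\V$. If the open cylinder $C:=\{y\in\G:\|Py\|<1\}$ has finite $\nu$-measure, then $P$ maps $\V$ bijectively onto $\W$.
\end{lemma}

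\begin{proof}
If $\V\cap\LL\ne\{0\}$, this subgroup is unbounded. It then contains the centres of infinitely many disjoint open balls of radius $1/\Lambda$. These balls lie in $C$ and all have the same positive $\nu$-measure, which is impossible. Hence $\V\cap\LL=\{0\}$. Now \eqref{eq:rank} gives $\dim_HP(\V)=h$, so $P(\V)=\W$.
\end{proof}

We also recall the weak-type maximal inequality on $\W$. There is a constant $c=c(\W,d)$ such that, for every finite Borel measure $\sigma$ on $\W$ and every $\lambda>0$,
\begin{equation}\label{eq:max}
\HH^h\big(\{u\in\W:\sigma(U(u,s))>\lambda s^h\text{ for some }s>0\}\big)\le c\,\sigma(\W)/\lambda.
\end{equation}
Indeed, by the $5r$-covering theorem the set is covered by the fivefold enlargements of disjoint balls of $\W$ whose radii satisfy $\lambda\sum s_i^h\le\sigma(\W)$. The set in \eqref{eq:max} is open in $\W$, because $u\mapsto\sigma(U(u,s))$ is lower semicontinuous.

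\subsection{Rectifiable measures in Carnot groups}

We show that flatness of the tangents can be made uniform with respect to the base point.

\begin{lemma}\label{lem:closed}
A nonzero weak limit of flat measures is flat.
\end{lemma}

\begin{proof}
Let $\nu_j\wto\nu\neq0$ with $\nu_j$ flat, and put $\V:=\supp\nu$. By Lemma \ref{lem:sets}(i), each $y\in\V$ is a limit of points $y_j\in\supp\nu_j$. Since $(\nu_j)_{y_j,r}=\nu_j$, we obtain
\[
\nu_{y,r}=\nu,\qquad\text{and hence}\qquad\delta_{1/r}(y^{-1}\V)=\V,\qquad\text{for all }y\in\V,\ r>0.
\]
Taking $r=1$ shows that $\V$ is a closed subgroup and that $\nu$ is a Haar measure of it. Taking $y=0$ shows that $\V$ is homogeneous and that $\nu$ scales by $r^h$. Thus $\dim_H\V=h$.
\end{proof}

\begin{definition}
A compact set $E$ is \emph{uniform} for $\phi$ if it satisfies \eqref{eq:reg} for some $\vartheta$ and if, whenever $x_j\in E$ and $r_j\to0$, a subsequence of $\phi_{x_j,r_j}$ converges to a flat measure.
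\end{definition}

\begin{proposition}\label{prop:unif}
If $\phi$ is $\mathscr P_h^*$-rectifiable, then every Borel set $S$ with $\phi(S)>0$ contains a uniform set $E$ with $\phi(E)>0$.
\end{proposition}

\begin{proof}
For each integer $\vartheta\geq 1$, the points satisfying the bounds in \eqref{eq:reg} form a closed set, and these sets cover $\phi$-almost all of $\G$. So there is a compact $K\subseteq S$ of positive measure which satisfies \eqref{eq:reg} and at whose points all tangent measures are flat. By \eqref{eq:reg}, every sequence $\phi_{x_j,r_j}$ with $x_j\in K$ and $r_j\to0$ has a subsequence converging to a nonzero measure.

Fix a bounded metric $D$ inducing weak convergence, and set
\[
g_k(x):=\sup_{0<r<1/k}\ \inf_{\nu\text{ flat}}D(\phi_{x,r},\nu).
\]
Each $g_k$ is a supremum of continuous functions, hence Borel. By the compactness just noted, $g_k\to0$ pointwise on $K$. By Egorov's theorem the convergence is uniform on a compact set $E\subseteq K$ of positive measure. If $x_j\in E$ and $r_j\to0$, any subsequential limit of $\phi_{x_j,r_j}$ is then a nonzero limit of flat measures, and Lemma \ref{lem:closed} applies.
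\end{proof}

\section{Marstrand--Mattila rectifiability criterion for co-normal tangents}

We prove the following form of Theorem \ref{thm:intro}. It implies that theorem, since the density bounds guarantee that tangent measures exist almost everywhere.

\begin{theorem}\label{thm:main}
Let $\phi$ be a $\mathscr P_h^*$-rectifiable measure on $\G$. Suppose that, at $\phi$-almost every point, the support of at least one tangent measure belongs to $\Gr_\unlhd(h)$. Then $\phi$ is $\mathscr P_h$-rectifiable, and $\phi$-almost all of $\G$ is covered by countably many bi-Lipschitz images of compact subsets of subgroups $\W_i\in\Gr_\unlhd(h)$.
\end{theorem}

Proposition \ref{prop:graph} finds, inside a uniform set, a piece of positive measure on which a projection is bi-Lipschitz. Proposition \ref{prop:unique} shows that the tangent subgroup is unique almost everywhere on such a piece. The theorem then follows by exhaustion.

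\subsection{Construction of a Lipschitz graph}

\begin{proposition}\label{prop:graph}
Let $E$ be uniform for $\phi$, and let $z\in E$ satisfy $\phi(B(z,r)\setminus E)=o(r^h)$. Suppose that some tangent measure at $z$ has support $\W\in\Gr_\unlhd(h)$, and let $P:\G\to\W$ be the projection along a normal complement. Then $P$ is bi-Lipschitz on a compact set $\Gamma\subseteq E$ with $\phi(\Gamma)>0$.
\end{proposition}

\begin{proof}
Choose $r_j\to0$ such that $\phi_j:=\phi_{z,r_j}$ converges to the given tangent measure. Put
\[
B:=B(0,2),\qquad E_j:=E_{z,r_j}\cap B.
\]
The masses $\phi_j(B)$ are bounded, and $\phi_j(B\setminus E_j)\to0$. By Lemma \ref{lem:sets}, cluster points of sequences $x_j\in E_j$ lie in $\W$, and each point of $\W\cap B(0,1)$ is the limit of such a sequence. Since $P$ is continuous and fixes $\W$ pointwise, compactness gives
\begin{equation}\label{eq:close}
\max_{x\in E_j}d(x,Px)\to0,\qquad\max_{u\in\W\cap B(0,1)}\dist(u,P(E_j))\to0.
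\end{equation}

\medskip\noindent\textbf{Step 1: choice of the fibres.}
Pick positive numbers $N_j\to\infty$ with $N_j\,\phi_j(B\setminus E_j)\le1$. The push-forward measures
\[
\sigma_j:=P_\#\big(\phi_j\llcorner B+N_j\,\phi_j\llcorner(B\setminus E_j)\big)
\]
have uniformly bounded mass. By \eqref{eq:max} there is a $\lambda$, independent of $j$, such that each of the compact sets
\[
A_j:=\{u\in\W\cap B(0,1):\sigma_j(U(u,s))\le\lambda s^h\text{ for all }s>0\}
\]
has positive $\HH^h$-measure.

\medskip\noindent\textbf{Step 2: blow-up near the chosen fibres.}
\emph{Suppose that, along a subsequence, we are given $u_j\in A_j$, $x_j\in E_j$ and $s_j>0$ with $d(Px_j,u_j)\le s_j\to0$. Put $F_j:=\delta_{1/s_j}(x_j^{-1}E_j)$. Then, along a further subsequence, there is $\V\in\Gr(h)$ such that}
\begin{itemize}
\item[(a)] \emph{$P$ maps $\V$ bijectively onto $\W$;}
\item[(b)] \emph{every point of $\V$ is the limit of a sequence $y_j\in F_j$;}
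\item[(c)] \emph{every cluster point of a sequence $y_j\in F_j$ lies in $\V$.}
\end{itemize}

The measure $\nu_j:=(\phi_j)_{x_j,s_j}$ is the rescaling of $\phi$ at the point $z\cdot\delta_{r_j}x_j\in E$ and the scale $r_js_j$. As $E$ is uniform, we may assume that $\nu_j$ converges to a flat measure $\nu$. Let $\V$ be its support. Lemma \ref{lem:sets}(ii) gives (c).

Fix $R>0$. By \eqref{eq:close} we have $\|x_j\|\le d(x_j,Px_j)+s_j+\|u_j\|\le1+o(1)$, so $U(x_j,Rs_j)\subseteq B$ for large $j$. Moreover
\[
d\big(P(x_j\cdot\delta_{s_j}y),u_j\big)\le(\|Py\|+1)\,s_j\qquad\text{for every }y\in\G.
\]
Let $C$ be the cylinder of Lemma \ref{lem:cyl}. For large $j$, the two terms in the definition of $\sigma_j$ give respectively
\begin{align*}
\nu_j(U(0,R)\cap C)&\le s_j^{-h}\sigma_j\big(U(u_j,2s_j)\big)\le2^h\lambda,\\
N_j\,\nu_j(U(0,R)\setminus F_j)&\le s_j^{-h}\sigma_j\big(U(u_j,(\Lambda R+1)s_j)\big)\le(\Lambda R+1)^h\lambda.
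\end{align*}
Letting $j\to\infty$ and then $R\to\infty$ in the first line yields $\nu(C)\le2^h\lambda$, so (a) follows from Lemma \ref{lem:cyl}. The second line shows that $\nu_j(U(0,R)\setminus F_j)\to0$ for every $R$, so (b) follows from Lemma \ref{lem:sets}(i).

\medskip\noindent\textbf{Step 3: $A_j\subseteq P(E_j)$ for large $j$.}
Otherwise, along a subsequence, there are points $u_j\in A_j\setminus P(E_j)$. Choose $x_j\in E_j$ with
\[
s_j:=d(Px_j,u_j)=\dist(u_j,P(E_j))>0.
\]
By \eqref{eq:close} we have $s_j\to0$, so Step 2 applies. The points $w_j:=\delta_{1/s_j}((Px_j)^{-1}u_j)\in\W$ satisfy
\[
\|w_j\|=1,\qquad\dist(w_j,P(F_j))=1,
\]
and we may assume that $w_j\to w\in\W$. By (a) and (b) there are $y_j\in F_j$ with $Py_j\to w$. Then $d(w_j,Py_j)\to0$, a contradiction.

\medskip\noindent\textbf{Step 4: for large $j$, we have $d(x,y)\le j\,d(Px,Py)$ on $\Gamma_j:=E_j\cap P^{-1}(A_j)$.}
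Otherwise, along a subsequence, there are $x_j,y_j\in\Gamma_j$ with
\[
s_j:=d(x_j,y_j)>j\,d(Px_j,Py_j).
\]
Since $s_j\le4$, we have $d(Px_j,Py_j)\to0$, and then $s_j\to0$ by \eqref{eq:close}. So Step 2 applies with $u_j:=Px_j$. The points $v_j:=\delta_{1/s_j}(x_j^{-1}y_j)\in F_j$ satisfy $\|v_j\|=1$ and $\|Pv_j\|<1/j$. By (c), they have a cluster point $v\in\V$ with $v\ne0$ and $Pv=0$. This contradicts (a).

\medskip
Fix $j$ large and put $\Gamma:=z\cdot\delta_{r_j}\Gamma_j$, a compact subset of $E$. Since $P$ is a Lipschitz homomorphism commuting with dilations, Step 4 shows that it is bi-Lipschitz on $\Gamma$. By Step 3, $P(\Gamma)=Pz\cdot\delta_{r_j}A_j$, which has positive $\HH^h$-measure. Hence $\HH^h(\Gamma)>0$, and $\phi(\Gamma)>0$ by Proposition \ref{prop:dens}.
\end{proof}

\subsection{Uniqueness of the tangent subgroup}

\begin{proposition}\label{prop:unique}
Let $E$ be uniform for $\phi$, let $\W\in\Gr_\unlhd(h)$, and let $P:\G\to\W$ be the projection along a normal complement. If $P$ is bi-Lipschitz on a compact set $\Gamma\subseteq E$, then for $\phi$-almost every $x\in\Gamma$ all elements of $\Tan_h(\phi,x)$ have the same support.
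\end{proposition}

\begin{proof}
Let $A:=P(\Gamma)$ and let $f:A\to\Gamma$ be the inverse of $P|_\Gamma$. The linear projection $\pi:\G\to V_1$ onto the first layer is a homomorphism to $(V_1,+)$ with $\pi\circ\delta_r=r\pi$. It is therefore Lipschitz for the Euclidean norm on $V_1$. Extend $\pi\circ f$, one coordinate at a time, to a Lipschitz map $g:\W\to V_1$.

Fix a basis $X_1,\dots,X_m$ of $\W\cap V_1$. The curves $t\mapsto u\cdot(tX_i)$ are Lipschitz. Let $Z_i$ be the Borel set of points $u\in A$ at which one of the following two conditions fails:
\begin{itemize}
\item $0$ is a Lebesgue density point of $\{t\in\R:u\cdot(tX_i)\in A\}$;
\item the derivative $Y_i(u):=\frac{d}{dt}\big|_{t=0}\,g(u\cdot(tX_i))\in V_1$ exists.
\end{itemize}
By Lebesgue's density and differentiation theorems on $\R$, the set $\{t:u\cdot(tX_i)\in Z_i\}$ is null for every $u\in\W$. Right invariance of $\HH^h\llcorner\W$ and Fubini's theorem give
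\[
\HH^h(Z_i)=\int_\W\int_0^1\mathbf 1_{Z_i}(u\cdot(tX_i))\,dt\,d\HH^h(u)=0.
\]
As $f$ is Lipschitz, Proposition \ref{prop:dens} gives $\phi(f(Z_i))=0$. It is thus enough to consider $x=f(u)$ with $u\in A\setminus\bigcup_iZ_i$.

Suppose that $r_j\to0$ and $\phi_{x,r_j}\wto\nu$. Since $E$ is uniform, $\V:=\supp\nu$ belongs to $\Gr(h)$. Fix $i$. By the density condition there are $t_j$ with $t_j/r_j\to1$ and $u_j:=u\cdot(t_jX_i)\in A$. The points
\[
y_j:=\delta_{1/r_j}\big(x^{-1}f(u_j)\big)\in E_{x,r_j}
\]
form a bounded sequence, because $f$ is Lipschitz, and they satisfy
\[
\pi y_j=\frac{g(u_j)-g(u)}{r_j}\to Y_i(u),\qquad Py_j=\frac{t_j}{r_j}X_i\to X_i.
\]
By Lemma \ref{lem:sets}(ii), a cluster point $v$ of this sequence lies in $\V$. Since $\V$ is homogeneous and $P$ preserves the layers, we conclude that
\[
Y_i(u)=\pi v\in\V,\qquad PY_i(u)=\pi Pv=X_i.
\]

The vectors $Y_i(u)$ do not depend on $\nu$. So if $\V$ and $\V'$ are the supports of two tangent measures at $x$, the subalgebra $P(\V\cap\V')$ contains $X_1,\dots,X_m$, and hence equals $\W$. By \eqref{eq:rank} we get $\dim_H(\V\cap\V')\ge h$, which forces $\V=\V'$.
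\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Call a compact set $\Gamma$ \emph{good} if $\phi(\Gamma)>0$, if $\Gamma$ is a bi-Lipschitz image of a compact subset of some $\W\in\Gr_\unlhd(h)$, and if at $\phi$-almost every point of $\Gamma$ all tangent measures of $\phi$ have the same support.

Every Borel set $S$ with $\phi(S)>0$ contains a good set. Indeed, Proposition \ref{prop:unif} gives a uniform set $E\subseteq S$ of positive measure. By Proposition \ref{prop:dens} and the hypothesis of the theorem, $\phi$-almost every $z\in E$ satisfies the assumptions of Proposition \ref{prop:graph}. The resulting set $\Gamma\subseteq E$ is good by Proposition \ref{prop:unique}.

Take a maximal family of pairwise disjoint good sets. It is countable, because $\phi$ is $\sigma$-finite. The complement of its union is a Borel set containing no good set, so it is $\phi$-null. Both conclusions of the theorem follow. \qed

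\end{document}
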